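\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\newtheorem{NB}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sympl}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ir}{\mathrm{ir}}
\newcommand{\vrho}{\varrho}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title[Parallelizability of $\SO(3)$-manifolds]{On the parallelizability of spin $\SO(3)$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C10; Secondary 57R15, 57R25}

\begin{abstract}
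By a theorem of Agricola, Becker-Bender and Friedrich, a closed,
simply-connected spin $5$-manifold with a standard or an irreducible $\SO(3)$
structure is parallelizable. We prove both cases at once by a short parity
argument with quaternions, which needs no information about the Berger space
or the Stiefel manifold.
\end{abstract}

\maketitle

\section{Introduction}\noindent
The group $\SO(3)$ acts faithfully on $\R^5$ in two ways, either fixing a
plane or irreducibly. Accordingly, the frame bundle of a $5$-manifold may be
reduced to two different subgroups of $\SO(5)$, written $\SO(3)_\st$ and
$\SO(3)_\ir$. A reduction of the first kind amounts to an orientation and two
independent vector fields, and its existence was settled by E.~Thomas
\cite{Thomas} and M.~Atiyah \cite{Atiyah}. The geometry of the second kind was
developed by M.~Bobie\'nski and P.~Nurowski \cite{BN}. Its topology was taken
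up in \cite{Bobienski}, and then by I.~Agricola, J.~Becker-Bender and
Th.~Friedrich \cite{ABF}, who corrected the existence criterion proposed
there. Their main topological result \cite[Thm.~3.3]{ABF} says that a closed,
simply-connected spin $5$-manifold with a reduction of either kind is
parallelizable.

The proof in \cite{ABF} leads to a single obstruction on the top cell, and the
real work is to show that both embeddings induce the zero map on $\pi_4$. For
this, the authors determine $\pi_4(\SO(5))$ from $\Spin(5)=\Sympl(2)$ and
treat the standard embedding with G.\,F.~Paechter's computation
$\pi_4(V_{5,2})=\Z_2$ \cite{Paechter}. They then pass to the irreducible
embedding using the fact that the Berger space $\SO(5)/\SO(3)_\ir$ has third
homotopy group $\Z_{10}$. Later, P.~Konstantis found a necessary and sufficient
condition for an $\SO(3)_\ir$ structure on any closed spin $5$-manifold
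\cite[Thm.~1.4]{Kon1}. Together with \cite{Thomas} it implies the
parallelizability theorem, but its proof uses the vanishing result of
\cite{ABF} as well as secondary cohomology operations. See also \cite{Kon2}
for the classification of spin bundles of rank five by means of quaternionic
line bundles.

In this note, we keep the reduction to the top cell from \cite{ABF} and
replace the homotopy computations by one observation. Any continuous map
$\SO(3)\ra\SO(5)$ can be deformed into $\SO(4)$. There it is described by a
pair of unit quaternions defined up to a common sign, and inside $\SO(5)$ only
their product matters. The sign cancels in the product, and this produces a
factor $2$ which annihilates $\pi_4(S^3)=\Z_2$. The argument is the same for
both embeddings, and it does not require knowing $\pi_3(\SO(5))$,
$\pi_4(\SO(5))$ or any invariant of a quotient $\SO(5)/\SO(3)$.

Section~2 fixes the notation and the textbook facts that we use. Section~3
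contains the proof. It closes with the relations between characteristic
classes found in \cite{ABF}, on which our proof does not depend.

\section{General remarks on rotations and quaternions}\noindent
The two embeddings $\SO(3)\ra\SO(5)$ are
\[
\vrho_\st(A)\ =\ \diag(A,1,1),\qquad
\vrho_\ir(A)X\ =\ AXA^{-1},
\]
where in the second case $\R^5$ is the space $S^2_0(\R^3)$ of symmetric
$3\times 3$ matrices $X$ of trace zero. Let $A_\theta$ be the rotation through
$\theta$ about the third axis. Then $\vrho_\ir(A_\theta)$ fixes
$\diag(1,1,-2)$, turns the vector $(X_{13},X_{23})$ through $\theta$, and
turns the plane of trace free upper $2\times2$ blocks through $2\theta$. The
loops $\vrho_\st(A_\theta)$ and $\vrho_\ir(A_\theta)$, $0\leq\theta\leq2\pi$,
thus represent $1$ and $1+2$ in $\pi_1(\SO(5))=\Z_2$, and \emph{both
embeddings are non-trivial on $\pi_1$}.

Let $S^3\subset\HH$ be the group of unit quaternions and $p:S^3\ra\SO(3)$ the
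double covering. We write $\R^5=\HH\oplus\R$ and view $\SO(4)$ as the
stabilizer of $e=(0,1)$. Its double covering, with kernel $\pm(1,1)$, is
\[
\Phi:\ S^3\times S^3\ \longrightarrow\ \SO(4),\qquad
\Phi(a,b)(x,t)\ =\ (a\,x\,\bar b,\ t).
\]
Put $L(a):=\Phi(a,1)$ and $C(x,t):=(\bar x,-t)$. From
$\overline{b\,\bar x}=x\,\bar b$ we get
\[
\Phi(a,b)\ =\ L(a)\,C\,L(b)\,C^{-1}.
\]
Now $C$ changes the sign of four coordinates, so it can be joined to the
identity by a path in $\SO(5)$. Moving $C$ along this path gives a homotopy
\[\tag{$*$}
\Phi(a,b)\ \simeq\ L(ab)\qquad\text{of maps } S^3\times S^3\ra\SO(5).
\]
On the level of homotopy groups this relation is classical, see
\cite[\S\S\,22--23]{Steenrod}.

Besides homotopy lifting and Poincar\'e--Lefschetz duality, we shall use three
standard facts.
\begin{enumerate}
\item Two maps $S^3\ra S^3$ of the same degree are homotopic, and
$\pi_4(S^3)=\Z_2$ \cite[Cor.~4.25, Cor.~4J.4]{Hatcher}.
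\item The pointwise product of maps induces the addition in $\pi_n(S^3)$
\cite[\S\,16]{Steenrod}. In particular, $q\mapsto q^m$ has degree $m$.
\item A principal $S^3$-bundle over a finite complex $X$ has a section if
$H^j(X;\pi_{j-1}(S^3))=0$ for all $j\geq4$ (obstruction theory,
\cite[Part~III]{Steenrod}).
\end{enumerate}

\section{Topological consequences of an $\SO(3)$ structure}\noindent
Manifolds are smooth and connected, and closed means compact without boundary.

\begin{thm}[{\cite[Thm.~3.3]{ABF}}]\label{thm:main}
Every closed, simply-connected spin manifold $M^5$ that carries an
$\SO(3)_\ir$ or an $\SO(3)_\st$ structure is parallelizable. Consequently,
neither structure exists on $S^5$.
\end{thm}

The parity argument is contained in the next lemma. Note that $\vrho$ need not
be a homomorphism.

\begin{lem}\label{lem:even}
Let $\vrho:\SO(3)\ra\SO(5)$ and $f:S^4\ra S^3$ be continuous maps. Then
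$\vrho\circ p\circ f:S^4\ra\SO(5)$ is null-homotopic.
\end{lem}

\begin{proof}[Proof of Lemma $\ref{lem:even}$]
Since $\dim\SO(3)<4$, the map $\SO(3)\ra S^4$, $A\mapsto\vrho(A)e$, is
homotopic to the constant map $e$. Lifting this homotopy in the fibration
$\SO(5)\ra S^4$, we may assume that $\vrho$ takes its values in $\SO(4)$. As
$S^3$ is simply-connected, there are continuous maps $a,b:S^3\ra S^3$ with
\[
\vrho(p(q))\ =\ \Phi(a(q),b(q)).
\]
Because $p(-q)=p(q)$, we have $(a(-q),b(-q))=\pm(a(q),b(q))$. Hence the product
$h(q):=a(q)b(q)$ satisfies
\[
h(-q)\ =\ h(q).
\]
So $h:S^3\ra S^3$ factors through $p$. The latter is a map of degree two
between closed oriented $3$-manifolds, and therefore $\deg h=2k$ for an integer
$k$. By (1) and (2), $h$ is homotopic to $q\mapsto q^{2k}$. Together with
$(*)$, this gives
\[
\vrho\circ p\circ f\ \simeq\ L\circ h\circ f\ \simeq\ L\circ f^{2k},
\]
where $f^{2k}$ is the pointwise power. Finally, $[f^{2k}]=2k\,[f]=0$ in
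$\pi_4(S^3)=\Z_2$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
Let $\vrho$ be the embedding in question and $P$ the given reduction of the
$\SO(5)$ frame bundle $F$. As $\vrho$ is non-trivial on $\pi_1$, the preimage
of $\vrho(\SO(3))$ in $\Spin(5)$ is the connected double covering $S^3$ of
$\SO(3)$. The preimage of $P$ in a spin structure is thus a principal
$S^3$-bundle $Q$, and the projection $Q\ra F$ is equivariant with respect to
$\vrho\circ p$.

Choose an embedded closed ball $D\subset M^5$, and let $M_0$ be the complement
of its interior. For every coefficient group, duality and excision give
\[
H^j(M_0)\ \cong\ H_{5-j}(M_0,\partial M_0)\ \cong\ H_{5-j}(M^5,D)\ =\ 0
\qquad (j\geq4),
\]
because $M^5$ is connected and $H_1(M^5;\Z)=0$. By (3), $Q$ has a section $s_0$
over $M_0$. It also has a section $s_1$ over $D$, and on $\partial D=S^4$ we
can write $s_0=s_1\cdot f$ with $f:S^4\ra S^3$. The images $u_0,u_1$ of these
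sections in $F$ are frame fields with
\[
u_0\ =\ u_1\cdot(\vrho\circ p\circ f)\qquad\text{on }\partial D.
\]
By Lemma~\ref{lem:even}, $\vrho\circ p\circ f$ extends to a map
$g:D\ra\SO(5)$. Then $u_0$ and $u_1\cdot g$ fit together to a continuous frame
field on $M^5$, and a close smooth approximation of it is a parallelization.

The sphere $S^5$ is simply-connected and spin, but it is not parallelizable
\cite{BM}. This yields the last assertion.
\end{proof}

\begin{NB}
Simple connectivity entered only through $H_1(M^5;\Z)=0$, and no special
property of the tangent bundle was needed. Hence, over a closed $5$-manifold
with $H_1(M^5;\Z)=0$, every spin vector bundle of rank five with structure
group $\SO(3)_\st$ or $\SO(3)_\ir$ is trivial.
\end{NB}

\begin{NB}
For the two embeddings, Lemma~\ref{lem:even} is equivalent to
\cite[Lemma~3.2]{ABF}. The computations made there show that $|2k|=2$ for
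$\vrho_\st$ and $|2k|=10$ for $\vrho_\ir$. Only the parity of these numbers
matters, and we have seen that it is forced by the symmetry $q\mapsto-q$ alone.
\end{NB}

\begin{exa}
Neither the spin condition nor the condition on $H_1$ can be omitted. The space
$\SU(3)/\SO(3)$ is simply-connected and has an $\SO(3)_\ir$ structure, but it is
not spin \cite[Ex.~3.1]{ABF}. The product of a K3 surface with a circle is spin
and has an $\SO(3)_\st$ structure, but its first Pontrjagin class is non-zero
\cite{Bobienski}. So neither manifold is parallelizable.
\end{exa}

For completeness, we add the conditions that hold without any assumption on
$w_2$ or $\pi_1$. The method is the splitting principle, as in \cite{ABF}; we
only avoid the computation with symmetric functions.

\begin{prop}[{\cite[Thm.~3.2]{ABF}}]
Given an $\SO(3)_\ir$ structure on $M^5$, let $E^3$ be the associated oriented
bundle of rank three, so that $TM^5\cong S^2_0(E^3)$. Then
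\[
w(M^5)\ =\ 1+w_2(E^3)+w_3(E^3),\qquad
p_1(M^5)\ =\ 5\,p_1(E^3)\ \in\ H^4(M^5;\Z).
\]
\end{prop}

\begin{proof}
Let $K\subset\SO(3)$ be the subgroup of diagonal matrices. The restriction maps
\[
H^*(B\SO(3);\Z_2)\ra H^*(BK;\Z_2),\qquad
H^4(B\SO(3);\Z)=\Z\cdot p_1\ra H^4(B\SO(2);\Z)
\]
are injective (\cite{Borel}, \cite{Brown}), so it suffices to compare the two
representations on $K$ and on $\SO(2)$. An element
$\diag(\varepsilon_1,\varepsilon_2,\varepsilon_3)\in K$ fixes the diagonal of
$X\in S^2_0(\R^3)$ and multiplies $X_{ij}$ by
$\varepsilon_i\varepsilon_j=\varepsilon_l$, where $\{i,j,l\}=\{1,2,3\}$. Thus
$\vrho_\ir$ and $\vrho_\st$ are equivalent on $K$, which is the first formula.
On $\SO(2)$ the rotation numbers of $\vrho_\ir$ are $1$ and $2$, and the second
formula follows from $1^2+2^2=5$.
\end{proof}

\begin{thebibliography}{ABF11}

\bibitem[ABF11]{ABF}
I.~Agricola, J.~Becker-Bender, Th.~Friedrich,
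\emph{On the topology and the geometry of $\SO(3)$-manifolds},
Ann. Global Anal. Geom. 40 (2011), 67--84; arXiv:1010.0260.

\bibitem[At70]{Atiyah}
M.\,F.~Atiyah, \emph{Vector fields on manifolds},
Arbeitsgemeinschaft f\"ur Forschung des Landes Nordrhein-Westfalen, Heft 200,
1970.

\bibitem[Bob06]{Bobienski}
M.~Bobie\'nski, \emph{The topological obstructions to the existence of an
irreducible $\SO(3)$ structure on a five manifold}, arXiv:math/0601066.

\bibitem[BN07]{BN}
M.~Bobie\'nski, P.~Nurowski,
\emph{Irreducible $\SO(3)$ geometry in dimension five},
J. Reine Angew. Math. 605 (2007), 51--93.

\bibitem[Bor53]{Borel}
A.~Borel, \emph{La cohomologie mod $2$ de certains espaces homog\`enes},
Comment. Math. Helv. 27 (1953), 165--197.

\bibitem[BM58]{BM}
R.~Bott, J.~Milnor, \emph{On the parallelizability of the spheres},
Bull. Amer. Math. Soc. 64 (1958), 87--89.

\bibitem[Br82]{Brown}
E.\,H.~Brown, \emph{The cohomology of $B\SO_n$ and $B\mathrm{O}_n$ with integer
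coefficients}, Proc. Amer. Math. Soc. 85 (1982), 283--288.

\bibitem[Ha02]{Hatcher}
A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[Ko15]{Kon1}
P.~Konstantis, \emph{A note on the topology of irreducible
$\SO(3)$-manifolds}, arXiv:1508.06150.

\bibitem[Ko18]{Kon2}
P.~Konstantis, \emph{Vector bundles and cohomotopies of spin $5$-manifolds},
arXiv:1812.06547.

\bibitem[Pa56]{Paechter}
G.\,F.~Paechter, \emph{The groups $\pi_r(V_{n,m})$ (I)},
Quart. J. Math. Oxford 7 (1956), 249--268.

\bibitem[St51]{Steenrod}
N.~Steenrod, \emph{The topology of fibre bundles},
Princeton University Press, 1951.

\bibitem[Th68]{Thomas}
E.~Thomas, \emph{Vector fields on low dimensional manifolds},
Math. Z. 103 (1968), 85--93.

\end{thebibliography}
\end{document}
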